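\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hCov}{\widehat{\operatorname{Cov}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}

\title{\bf Chatterjee's rank correlation under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
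\noindent
We determine the null distribution of Chatterjee's rank correlation for two independent linear processes with short or long memory. The $\mathcal N(0,2/5)$ limit known for independent observations remains valid, without any correction, as long as the Hurst indices add up to less than $7/4$. Above this value the rate changes and the limit is the square of a Rosenblatt-type variable. At $7/4$ both limits appear and are independent. These results rest on a central limit theorem with random centering that needs no mixing assumption. For stationary ergodic series with smooth conditional densities, it gives a necessary and sufficient condition for the classical limit.
\end{abstract}

\section{Introduction}
We study Chatterjee's rank correlation between two unrelated time series and ask how much serial dependence the associated test of independence can tolerate.

That serial dependence distorts measures of association has been known since \citet{Yule}. For Pearson's coefficient, short memory changes the limiting variance \citep{Bartlett}, and long memory can change both the rate and the type of the limit; see \citet{TsayChung}, \citet{Chung} and \citet{Duker}. Distance covariance under long memory was treated by \citet{BetkenDehling}. Rank and nonlinear correlations between independent random walks were considered by \citet{XieZhu} and \citet{ZhuXie}. For the coefficient of \citet{Chatterjee}, asymptotic normality was extended from the null hypothesis to fixed alternatives by \citet{LinHan} and \citet{Kroll}, and local alternatives were analyzed by \citet{CaoBickel}, \citet{ShiDrtonHan} and \citet{Auddy}. These results on Chatterjee's coefficient concern independent observations. As far as we know, its null distribution under long-range dependence has remained open.

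To define the coefficient, take observations $(X_t,Y_t)$, $t=1,\dots,n$, without ties and sort them by their first coordinate. Let $r_i$ be the rank of the second coordinate of the $i$th sorted pair, and set
\begin{equation}\label{eq:xi}
\xi_n=1-\frac{3}{n^2-1}\sum_{i=1}^{n-1}|r_{i+1}-r_i|.
\end{equation}
If the pairs are i.i.d.\ with independent, continuously distributed coordinates, then
\begin{equation}\label{eq:classical}
\sqrt n\,\xi_n\law G,\qquad G\sim\mathcal N(0,2/5),
\end{equation}
by \citet[Theorem 2.1]{Chatterjee}. The test rejects independence when $\sqrt n\,\xi_n$ exceeds an upper quantile of $G$.

Our main model consists of two linear processes
\begin{equation}\label{eq:linear}
X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad Y_t=\sum_{j\ge0}b_j\eta_{t-j},\qquad a_0=b_0=1,
\end{equation}
where $\{\varepsilon_t\}_{t\in\mathbb Z}$ and $\{\eta_t\}_{t\in\mathbb Z}$ are mutually independent i.i.d.\ sequences with mean zero and variance one. For $d_1,d_2\in(0,\frac12)$, we use the following conditions.
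\begin{itemize}
\item[(I)] The innovations have moments of all orders and positive densities $f_\varepsilon,f_\eta\in C^3(\RR)$. For some $C$ and $\nu\ge1$, both densities satisfy $|f^{(j)}(x)|\le C(1+|x|)^\nu f(x)$ for $j=1,2,3$.
\item[(B)] $a_j=O(j^{d_1-1})$ and $b_j=O(j^{d_2-1})$ as $j\to\infty$.
\item[(L)] $a_j\sim c_1j^{d_1-1}$ and $b_j\sim c_2j^{d_2-1}$ as $j\to\infty$, with $c_1c_2\ne0$.
\end{itemize}
Condition (I) holds for normal, logistic and skew-normal laws and for finite normal mixtures. Causal ARMA series satisfy (B) for any $d_1,d_2$. Long memory FARIMA series satisfy (L), with Hurst indices $H_i=d_i+\frac12$. Since $\xi_n$ depends only on ranks, its limits are unchanged when strictly increasing transformations are applied to $X_t$ and $Y_t$.

We show that, under (I) and (L), the limit \eqref{eq:classical} holds if and only if $d_1+d_2<\frac34$, and we identify the limit in the remaining cases. The first step is a theorem for general adapted sequences. It says that serial dependence affects $\xi_n$, to order $n^{-1/2}$, only through a nonnegative shift. This shift is the population coefficient of the average of the one-step predictive densities.

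The works nearest to ours are \citet{BetkenDehling} and \citet{Auddy}. The former treats a statistic that is the squared norm of a process built from sample averages. No such representation is available for $\xi_n$, whose terms are linked through the order of the whole sample. The latter allows a small dependence between the coordinates, but requires independent pairs and has a deterministic shift. Remarks \ref{rem:local} and \ref{rem:compare} make these comparisons precise.

Section \ref{s:pre} collects notation and two deterministic facts, and introduces the non-Gaussian limit. Section \ref{s:general} states the general theorem, and Section \ref{s:linear} the results for linear processes. Section \ref{s:proofs} contains their proofs.

\section{Preliminaries}\label{s:pre}
We write $C$ for constants that do not depend on $n$ and may change from line to line. For $g\in C^3(\RR^2)$, put
\[
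\|g\|_*=\max_{|\alpha|\le3}\ \sup_{z\in\RR^2}\,(1+|z|)^7|\partial^\alpha g(z)|.
\]
Let $g\ge0$ have mass $|g|=\int g\in(0,\infty)$ and marginals $g_X,g_Y$. Define
\[
F_g(y)=\frac1{|g|}\int_{-\infty}^yg_Y(v)dv,\qquad
\mu_g(x,y)=\frac1{g_X(x)}\int_{-\infty}^yg(x,v)dv,
\]
with $\mu_g(x,y)=F_g(y)$ if $g_X(x)=0$, and
\begin{equation}\label{eq:Q}
Q_g(y)=\int\big(\mu_g(x,y)-F_g(y)\big)^2g_X(x)dx=\int\mu_g(x,y)^2g_X(x)dx-F_g(y)^2|g|.
\end{equation}
For a probability density $g$, the population version of \eqref{eq:xi} is the coefficient of \citet{DSS},
\[
\xi(g)=6\int Q_g\,dF_g\ \ge0 .
\]

The first proposition expresses \eqref{eq:xi} through counts of runs. Let $\omega$ be a finite subset of $\RR^2$ without ties in either coordinate. Given $y\in[-\infty,\infty]$, color a point red if its second coordinate is at most $y$, and blue otherwise. Let $K_1$ and $K_2$ be the numbers of red and blue points, and $N$ the number of color changes when the points are read from left to right. Set
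\[
T(\omega,y)=\Phi(K_1,K_2)-N,\qquad \Phi(k,l)=\frac{2kl}{k+l},\quad\Phi(0,0)=0.
\]

\begin{proposition}\label{p:runs}
If $\omega$ has $m\ge2$ points, its rank correlation \eqref{eq:xi} equals
\[
\frac{3m}{m^2-1}\int T(\omega,y)\,dF_\omega(y),
\]
where $F_\omega$ is the empirical distribution function of the second coordinates.
\end{proposition}
\begin{proof}
Let $y$ run through the $m$ second coordinates. The $i$th pair of neighbors has different colors for exactly $|r_{i+1}-r_i|$ of these values. The terms $\Phi(K_1,K_2)$ add up to $\sum_{k=1}^m2k(m-k)/m=(m^2-1)/3$.
\end{proof}

The second proposition controls the dependence of $Q_g$ on $g$. Here $\|\cdot\|_{TV}$ is the total variation of a function.

\begin{proposition}\label{p:stab}
\emph{(i)} The function $Q_g$ is continuous, vanishes at $\pm\infty$, and satisfies
\[
\sup_yQ_g(y)\le\|Q_g\|_{TV}\le4\big\|g-g_X\otimes g_Y/|g|\big\|_1 .
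\]
Moreover, $|\int Q_g\,d(F-F')|\le\|Q_g\|_{TV}\|F-F'\|_\infty$ for distribution functions $F,F'$.

\emph{(ii)} Let $g$ be a probability density, let $\tilde g\ge0$ have finite positive mass and vanish where $g$ does, and put $\chi^2=\int(\tilde g-g)^2/g$. There are functions $I_y$, depending only on $g$, such that
\[
\int I_y^2g\le4Q_g(y),\qquad\Big|Q_{\tilde g}(y)-Q_g(y)-\int I_y(\tilde g-g)\Big|\le2\chi^2 .
\]
\end{proposition}
\begin{proof}
(i) For fixed $x$, the total variation of $(\mu_g(x,\cdot)-F_g)^2$ is at most $4\|\mu_g(x,\cdot)-F_g\|_\infty$. Integrating against $g_X$ gives the bound on $\|Q_g\|_{TV}$. The other claims follow by dominated convergence and integration by parts.

(ii) For $t>0$, $\tilde t\ge0$ and $\mu,\tilde\mu\in[0,1]$,
\[
\tilde\mu^2\tilde t-\mu^2t=2\mu(\tilde\mu\tilde t-\mu t)-\mu^2(\tilde t-t)+(\tilde\mu-\mu)^2\tilde t .
\]
If $|\tilde\mu-\mu|\tilde t\le\Delta$ and $|\tilde t-t|\le\Delta$, the last term lies in $[0,2\Delta^2/t]$. Indeed, it is at most $\Delta^2/\tilde t$ when $\tilde t\ge t/2$. Otherwise $\Delta\ge t/2$, and it is at most $\Delta$.

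Apply this to the first term on the right of \eqref{eq:Q} with $t=g_X(x)$ and $\Delta=\int|\tilde g-g|(x,v)dv$, and to the second with $t=1$ and $\Delta=\|\tilde g-g\|_1$. By the Cauchy--Schwarz inequality both remainders lie in $[0,2\chi^2]$, and they enter with opposite signs. The linear terms give
\[
I_y(x,v)=\big(\mu_g(x,y)-F_g(y)\big)\big(2\cdot\one\{v\le y\}-\mu_g(x,y)-F_g(y)\big),
\]
whose second factor is at most $2$ in modulus.
\end{proof}

It remains to introduce the non-Gaussian limit. Put $D=2-2d_1-2d_2$ and suppose that $D<1$. For independent two-sided standard Brownian motions $W_1,W_2$, let
\begin{equation}\label{eq:R}
\cR=\int_{\RR^2}k(u,v)\,dW_1(u)\,dW_2(v),
\end{equation}
where
\[
k(u,v)=\int_0^1(s-u)_+^{d_1-1}(s-v)_+^{d_2-1}ds-\int_0^1(s-u)_+^{d_1-1}ds\int_0^1(s-v)_+^{d_2-1}ds .
\]
Since $\int_\RR|s-u|^{d-1}|s'-u|^{d-1}du=C|s-s'|^{2d-1}$ for $0<d<\frac12$, we have
\begin{equation}\label{eq:dom}
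\int_0^1|s-u|^{d_1-1}|s-v|^{d_2-1}ds+\int_0^1|s-u|^{d_1-1}ds\int_0^1|s-v|^{d_2-1}ds\ \in L^2(\RR^2),
\end{equation}
so $\cR$ is well defined. The first term of $k$ produces an off-diagonal entry of the matrix-valued Rosenblatt process of \citet{Duker}, and the second accounts for the sample means. For $u,v<0$, $k(u,v)$ is the covariance of two strictly decreasing functions and hence positive. Therefore $\cR$ is, given $W_1$, normal with almost surely positive variance, and $\Prob(\cR=0)=0$.

\section{Convergence under general serial dependence}\label{s:general}
For each $n$, let $Z_{n,t}=(X_{n,t},Y_{n,t})$, $t=1,\dots,n$, be adapted to a filtration $\{\cF_{n,t}\}_{0\le t\le n}$. Suppose that $Z_{n,t}$ has a conditional density $\lambda_{n,t}$ given $\cF_{n,t-1}$, and put
\[
\hat p_n=\frac1n\sum_{t=1}^n\lambda_{n,t}.
\]
Let $\xi_n$ be computed from $Z_{n,1},\dots,Z_{n,n}$. We assume:
\begin{itemize}
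\item[(C1)] The variables $\|\lambda_{n,t}\|_*^2$, $1\le t\le n<\infty$, are uniformly integrable.
\item[(C2)] $\|\hat p_n-p\|_1\to0$ in probability, for a nonrandom product density $p=p_X\otimes p_Y$ with $\|p\|_*<\infty$.
\end{itemize}

\begin{theorem}\label{t:general}
Under (C1) and (C2),
\[
\sqrt n\,\big(\xi_n-\xi(\hat p_n)\big)\law G,\qquad G\sim\mathcal N(0,2/5).
\]
\end{theorem}

No rate is required in (C2). For stationary series, ergodicity is therefore enough.

\begin{corollary}\label{c:iff}
Let $\{Z_t\}=\{(X_t,Y_t)\}$ be adapted to $\{\cF_t\}$, with conditional density $\lambda_t$ given $\cF_{t-1}$. Suppose that $\{(Z_t,\lambda_t)\}$ is stationary and ergodic, that $\E\|\lambda_1\|_*^2<\infty$, and that $X_1$ and $Y_1$ are independent. Then (C1) and (C2) hold, and
\[
\sqrt n\,\xi_n\law G\quad\text{if and only if}\quad\sqrt n\,\xi(\hat p_n)\to0\text{ in probability}.
\]
\end{corollary}

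\begin{remark}
The corollary allows dependence between $X_s$ and $Y_t$ for $s\ne t$. Since $\xi(\hat p_n)\ge0$, serial dependence can raise the asymptotic level of the test in this setting, but cannot lower it.
\end{remark}

\begin{remark}\label{rem:local}
For i.i.d.\ rows, $\hat p_n$ is their common density. Theorem \ref{t:general} then reduces to a central limit theorem under local alternatives, as obtained under other assumptions by \citet{Auddy}. For time series, $\hat p_n$ is random, and its distance from $p$ may decay arbitrarily slowly.
\end{remark}

\section{Convergence for linear processes}\label{s:linear}
We now consider \eqref{eq:linear} with $\cF_t=\sigma(\varepsilon_s,\eta_s:s\le t)$. Writing $U_t=X_t-\varepsilon_t$ and $V_t=Y_t-\eta_t$, we have
\begin{equation}\label{eq:lambda}
\lambda_t(x,y)=f_\varepsilon(x-U_t)f_\eta(y-V_t).
\end{equation}
Let $p_X,p_Y$ be the densities of $X_1,Y_1$, and define
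\[
\hat\gamma_n=\frac1n\sum_{t=1}^n(X_t-\bar X_n)(Y_t-\bar Y_n),\qquad
\kappa=6\int\frac{p_X'(x)^2}{p_X(x)}dx\int p_Y(y)^3dy .
\]
Under (I), $0<\kappa<\infty$. Recall that $D=2-2d_1-2d_2$. The following reduction principle identifies the shift in Theorem \ref{t:general}.

\begin{theorem}\label{t:reduction}
Under (I) and (B), the assumptions of Corollary \ref{c:iff} hold, and
\[
\xi(\hat p_n)=\kappa\,\hat\gamma_n^2+o_P\big(n^{-1/2}+n^{-D}\big).
\]
\end{theorem}

The next result gives the limit in each regime.

\begin{theorem}\label{t:main}
Assume (I). Let $G\sim\mathcal N(0,2/5)$ be independent of the variable $\cR$ in \eqref{eq:R}.
\begin{itemize}
\item[(i)] If (B) holds and $d_1+d_2<\frac34$, then $\sqrt n\,\xi_n\law G$.
\item[(ii)] If (L) holds and $d_1+d_2=\frac34$, then $\sqrt n\,\xi_n\law G+\kappa c_1^2c_2^2\,\cR^2$.
\item[(iii)] If (L) holds and $d_1+d_2>\frac34$, then $n^{D}\xi_n\law\kappa c_1^2c_2^2\,\cR^2$.
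\end{itemize}
\end{theorem}

When the memory of the first series is moderate, the second need not be linear.

\begin{proposition}\label{p:one}
Let $\{X_t\}$ satisfy the parts of (I) and (B) that concern it, with $d_1<\frac14$. Let $\{Y_t\}$ be stationary, ergodic and independent of $\{\varepsilon_t\}$. Suppose that $Y_t$ has, given its past, a conditional density $\lambda^Y_t\in C^3(\RR)$ such that $\max_{j\le3}\sup_y(1+|y|)^7|\partial^j\lambda_t^Y(y)|$ is square integrable. Then $\sqrt n\,\xi_n\law G$.
\end{proposition}

\begin{remark}
Since $\cR^2>0$ almost surely, the asymptotic level of the test exceeds the nominal one in case (ii). In case (iii), the test rejects the true hypothesis with probability tending to one. For a common Hurst index, the transition occurs at $H=7/8$.
\end{remark}

\begin{remark}\label{rem:compare}
For Gaussian series, $\kappa\hat\gamma_n^2$ is asymptotically $\sqrt3/\pi$ times the square of Pearson's coefficient. That coefficient loses its $\sqrt n$-rate once $d_1+d_2>\frac12$. In the same range, \citet[Corollary 2.1]{BetkenDehling} obtain a squared double Wiener--It\^o integral as the limit of the distance covariance of Gaussian series. Their limit for $d_1,d_2<\frac14$ also depends on the serial dependence, and they calibrate their test by subsampling. Chatterjee's test needs no such calibration for $d_1+d_2<\frac34$. This is the counterpart of its low power against correlations of order $o(n^{-1/4})$: the spurious correlation, of order $n^{-D/2}$, reaches $n^{-1/4}$ exactly at $d_1+d_2=\frac34$.
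\end{remark}

\begin{remark}
We have not tried to minimize the smoothness and moment assumptions. Discrete innovations and fixed alternatives are not covered.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:general}}
We represent the sample as the set of Poisson points below a random smooth surface. Since the surface depends on these points, we then prove estimates that hold uniformly over all smooth surfaces. The index $n$ is dropped from $Z_{n,t}$, $\lambda_{n,t}$ and $\cF_{n,t}$.

\subsubsection{Poisson representation}
The construction is the method of soft local times of \citet{PopovTeixeira}. It was used by \citet{BGP} to compare Markov chains with i.i.d.\ sequences.

Let $e_1,\dots,e_n$ be standard exponential variables and $\Pi'$ a unit rate Poisson process on $(0,\infty)\times\RR^2$, all independent of each other and of $\cF_n$. Put $\Lambda_t=\sum_{s\le t}e_s\lambda_s$ and
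\[
\Pi=\{(\Lambda_t(Z_t),Z_t):1\le t\le n\}\cup\{(h,z)\in\Pi':h>\Lambda_n(z)\}.
\]

\begin{lemma}
$\Pi$ is a unit rate Poisson process on $(0,\infty)\times\RR^2$.
\end{lemma}
\begin{proof}
Let $u\ge0$ be continuous with compact support. Define the bounded functions
\[
\Theta_t(s)=\int_{\RR^2}\int_{\Lambda_{t-1}(z)}^{\Lambda_{t-1}(z)+s\lambda_t(z)}\big(1-e^{-u(h,z)}\big)\,dh\,dz,\qquad s\ge0 .
\]
Given $\cF_{t-1}$ and $e_1,\dots,e_{t-1}$, the variables $e_t$ and $Z_t$ are independent, and $Z_t$ has density $\lambda_t$. The conditional expectation of $\exp\{-u(\Lambda_t(Z_t),Z_t)+\Theta_t(e_t)\}$ is thus
\[
\int_0^\infty\big(1-\Theta_t'(s)\big)e^{\Theta_t(s)-s}ds=1 .
\]
Averaging first over $\Pi'$ and then over $t=n,\dots,1$ gives
\[
\E e^{-\sum_{\Pi}u}=e^{-\int(1-e^{-u})}\,\E\prod_{t=1}^ne^{-u(\Lambda_t(Z_t),Z_t)+\Theta_t(e_t)}=e^{-\int(1-e^{-u})},
\]
which is the Laplace functional of the Poisson process.
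\end{proof}

For $g\ge0$, let $\omega_g=\{z:(h,z)\in\Pi,\ h\le ng(z)\}$. For nonrandom $g$, this is a Poisson process with intensity $ng$. By construction,
\[
\{Z_1,\dots,Z_n\}=\omega_{\hat g_n},\qquad\text{where }\hat g_n=\frac1n\sum_{t=1}^ne_t\lambda_t .
\]
Condition (C1) gives $\E\|\hat g_n\|_*\le C$ and $\E(\hat g_n(z)-\hat p_n(z))^2\le Cn^{-1}(1+|z|)^{-14}$. Hence
\begin{equation}\label{eq:ghat}
\|\hat g_n\|_*=O_P(1),\qquad\|\hat g_n-\hat p_n\|_1=O_P(n^{-1/2}),\qquad\|\hat g_n-p\|_1=o_P(1).
\end{equation}

\subsubsection{Auxiliary results}
Fix $M$, and let $\cG_M=\{g\ge0:\|g\|_*\le M\}$. Constants may depend on $M$. Each $\theta=(g,y)\in\cG_M\times[-\infty,\infty]$ defines a coloring of $(0,\infty)\times\RR^2$. A point $(h,x,v)$ with $h\le ng(x,v)$ is red if $v\le y$ and blue if $v>y$. All other points are uncolored. Let $K_1(\theta),K_2(\theta),N(\theta)$ be the counts of Section \ref{section:dummy} for $(\omega_g,y)$. For any of these counts $S$, put $\bar S(\theta)=S(\theta)-\E S(\theta)$, the expectation being taken for fixed $\theta$.

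Let $\cD(\theta,\theta')$ be the set on which two colorings differ, and $n\rho(\theta,\theta')$ its volume. Then $\rho$ is a bounded pseudometric that does not depend on $n$, and $\rho((g,y),(g',y))=\|g-g'\|_1$. Inserting a letter into a two-colored word raises the number of color changes by $0$, $1$ or $2$. Consequently,
\begin{equation}\label{eq:lip}
|S(\theta)-S(\theta')|\le2\,\#\big(\Pi\cap\cD(\theta,\theta')\big).
\end{equation}

\begin{lemma}\label{l:mgf}
For $S\in\{K_1,K_2,N\}$ and $|s|\le1$,
\[
\E\exp\big\{s(\bar S(\theta)-\bar S(\theta'))\big\}\le\exp\big\{Cs^2n\rho(\theta,\theta')\big\}.
\]
\end{lemma}
\begin{proof}
We use the bounded differences inequality of \citet{McDiarmid}. If $\Delta$ is a function of $m$ independent random elements and changes by at most $4$ when one of them is altered, then $\E e^{s(\Delta-\E\Delta)}\le e^{2ms^2}$.

Let $\Delta=N(\theta)-N(\theta')$ and $\Pi_\cD=\Pi\cap\cD(\theta,\theta')$. The number $J$ of points of $\Pi_\cD$ is Poisson with mean $n\rho(\theta,\theta')$. Condition on $\Pi_\cD$. If $J=0$, then $\Delta=0$. Otherwise, the $x$-coordinates of $\Pi_\cD$ cut the space into $J+1$ slabs, on which the remaining points are independent.

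The colored points inside one slab form a word $w$ that is the same under both colorings. The complete words are $uwv$ and $u'wv'$, where $u,v,u',v'$ do not depend on the points in this slab. Since $N(uwv)-N(u)-N(w)-N(v)\in\{0,1,2\}$, altering one slab changes $\Delta$ by at most $4$. As $2(J+1)\le4J$ for $J\ge1$,
\[
\E\big[e^{s(\Delta-\E[\Delta|\Pi_\cD])}\,\big|\,\Pi_\cD\big]\le e^{4s^2J}.
\]
Adding a point to $\Pi_\cD$ changes $\E[\Delta|\Pi_\cD]$ by at most $2$. Given $J$, these points are i.i.d. Hence the function $m(J)=\E[\Delta|J]$ is $2$-Lipschitz, and
\[
\E\big[e^{s(\E[\Delta|\Pi_\cD]-m(J))}\,\big|\,J\big]\le e^{2s^2J}.
\]
Let $J'$ be an independent copy of $J$. The inequalities of Cauchy--Schwarz and Jensen, together with the symmetry of $m(J)-m(J')$, give
\[
\big(\E e^{s(\Delta-\E\Delta)}\big)^2\le\E e^{12s^2J}\ \E\cosh\big(4s(J-J')\big)
=\exp\big\{n\rho(\theta,\theta')\big(e^{12s^2}+2\cosh4s-3\big)\big\}.
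\]
This proves the claim for $N$. For $K_1$ and $K_2$, the difference is a function of $\Pi_\cD$ alone, and the same argument applies without its first step.
\end{proof}

The next lemma follows by chaining with brackets. Suprema are understood in the sense of outer expectation.

\begin{lemma}\label{l:chain}
For $S\in\{K_1,K_2,N\}$ and $\delta>0$,
\[
\E\sup_{\rho(\theta,\theta')\le\delta}|\bar S(\theta)-\bar S(\theta')|\le C\big(\sqrt n\,\delta^{1/6}+n^{4/9}\big).
\]
In particular, taking $g'=0$, we have $\sup_\theta|\bar S(\theta)|=O_P(\sqrt n)$.
\end{lemma}
\begin{proof}
The unit ball of $C^3([0,1]^2)$ can be covered by $\exp(Cr^{-2/3})$ uniform balls of radius $r$; see \citet[Theorem 2.7.1]{vdVW}. On the square $j+[0,1]^2$, $j\in\mathbb Z^2$, the $C^3$-norm of $g\in\cG_M$ is at most $C(1+|j|)^{-7}$. Cover these restrictions with balls of radius $r(1+|j|)^{-3}$. Since $\sum_j(1+|j|)^{-8/3}$ and $\sum_j(1+|j|)^{-3}$ are finite, $\cG_M$ is covered by $\exp(Cr^{-2/3})$ brackets of $L^1$-width $Cr$. Also split the range of $y$ into at most $1+C/r$ intervals whose horizontal strips have mass at most $r$ under $M(1+|z|)^{-7}$.

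For each $k\ge-C$, this yields a partition of the index set into at most $\exp(C2^{2k/3})$ cells with the following property. For every cell there is a set $\cD^*$ of volume at most $n2^{-k}$ that contains $\cD(\theta,\theta')$ for all $\theta,\theta'$ in the cell. Choose a representative in each cell, and let $\pi_k\theta$ be the representative of the cell of $\theta$.

If $m$ variables satisfy $\E e^{s\zeta_i}\le e^{s^2\sigma^2}$ for $|s|\le1$, then
\begin{equation}\label{eq:max}
\E\max_i|\zeta_i|\le2\sigma\sqrt{\log2m}+2\log2m .
\end{equation}
Choose $k_1$ with $2^{k_1}\asymp n^{2/3}$. We may assume that $\delta=2^{-k_0}$ with $-C\le k_0\le k_1$. By Lemma \ref{l:mgf} and \eqref{eq:max},
\[
\E\sup_\theta|\bar S(\pi_k\theta)-\bar S(\pi_{k-1}\theta)|\le C\big(\sqrt n\,2^{-k/6}+2^{2k/3}\big).
\]
The same bound with $k=k_0$ holds for $\bar S(\pi_{k_0}\theta)-\bar S(\pi_{k_0}\theta')$, uniformly over $\rho(\theta,\theta')\le\delta$. The sum of these bounds over $k_0\le k\le k_1$ is at most $C(\sqrt n\,\delta^{1/6}+n^{4/9})$.

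Finally, by \eqref{eq:lip}, $|\bar S(\theta)-\bar S(\pi_{k_1}\theta)|\le2\#(\Pi\cap\cD^*)+Cn^{1/3}$, where $\cD^*$ belongs to the cell of $\theta$ at level $k_1$. These are $\exp(Cn^{4/9})$ Poisson variables with means at most $Cn^{1/3}$. By \eqref{eq:max}, their expected maximum is at most $Cn^{4/9}$.
\end{proof}

\begin{lemma}\label{l:mean}
Uniformly in $g\in\cG_M$ and $y$,
\[
\E N(g,y)=2n\int\mu_g(x,y)\big(1-\mu_g(x,y)\big)g_X(x)dx+O(n^{4/9}).
\]
\end{lemma}
\begin{proof}
Let $x_1<x_2<\dots$ be the first coordinates of $\omega_g$, and $\mu_i=\mu_g(x_i,y)$. Given the $x_i$, the colors are independent, and the $i$th point is red with probability $\mu_i$. The probability of a color change after the $i$th point differs from $2\mu_i(1-\mu_i)$ by at most $|\mu_{i+1}-\mu_i|$. The main term in the lemma is $\E\sum_i2\mu_i(1-\mu_i)$. The error is thus at most $1+\E\sum_i|\mu_{i+1}-\mu_i|$.

The functions $a=\mu_g(\cdot,y)g_X$ and $b=g_X-a$ are nonnegative, with second derivatives bounded by $C$. Taylor's formula gives $(a')^2\le2Ca$ and $(b')^2\le2Cb$. Hence the curve $(\sqrt a,\sqrt b)$ is Lipschitz. Its norm is $\sqrt{g_X}$, and $\mu_g(\cdot,y)$ is the square of the first coordinate of its normalization. Therefore
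\[
|\mu_{i+1}-\mu_i|\le C(x_{i+1}-x_i)/\sqrt{g_X(x_i)} .
\]
The indices with $|x_i|,|x_{i+1}|\le n^{1/9}$ and $g_X(x_i)\ge n^{-2/3}$ contribute at most $Cn^{1/9+1/3}$. Since $g_X(x)\le C(1+|x|)^{-6}$, the expected number of other indices is at most $Cn^{1-5/9}+2n^{1+1/9-2/3}$. Each of them contributes at most $1$.
\end{proof}

\subsubsection{Convergence of the centered coefficient}
By \eqref{eq:ghat}, it suffices to argue on the event $\hat g_n\in\cG_M$ for a fixed large $M\ge\|p\|_*$. Put $A(g,y)=|g|\,(F_g(y),1-F_g(y))$, so that $\E(K_1,K_2)(g,y)=nA(g,y)$. By \eqref{eq:Q},
\[
\Phi(A(g,y))-2\int\mu_g(1-\mu_g)g_X\,dx=2Q_g(y).
\]
The function $\Phi$ is homogeneous of degree one and has bounded first and second derivatives on $\{k,l\ge0,\ k+l\ge\frac14\}$. Taylor's formula and Lemmas \ref{l:chain} and \ref{l:mean} give
\begin{equation}\label{eq:Texp}
T(\omega_g,y)=2nQ_g(y)+\nabla\Phi(A(g,y))\cdot(\bar K_1,\bar K_2)(g,y)-\bar N(g,y)+O_P(n^{4/9}),
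\end{equation}
uniformly in $y$ and in $g\in\cG_M$ with $|g|\ge\frac12$. We apply this with $g=\hat g_n$ and with $g=p$, for which $Q_p=0$. By \eqref{eq:ghat} and Lemma \ref{l:chain},
\begin{equation}\label{eq:Tcomp}
\sup_y\big|T(\omega_{\hat g_n},y)-2nQ_{\hat g_n}(y)-T(\omega_p,y)\big|=o_P(\sqrt n).
\end{equation}
Let $F_n=K_1(\hat g_n,\cdot)/n$ be the empirical distribution function of the $Y_{n,t}$. Lemma \ref{l:chain} and \eqref{eq:ghat} show that
\begin{equation}\label{eq:Fn}
\|F_n-F_{\hat p_n}\|_\infty=O_P(n^{-1/2}).
\end{equation}
Proposition \ref{p:runs}, the bound $|T|\le Cn$ for the sample, and \eqref{eq:Tcomp} now yield
\begin{equation}\label{eq:split}
\sqrt n\,\xi_n=\frac3{\sqrt n}\int T(\omega_p,y)\,dF_n(y)+6\sqrt n\int Q_{\hat g_n}dF_n+o_P(1).
\end{equation}

Consider the first term. By \eqref{eq:Texp} and Lemma \ref{l:chain}, the process $n^{-1/2}T(\omega_p,\cdot)$ is uniformly bounded in probability. It is also asymptotically equicontinuous for the pseudometric $|F_p(y)-F_p(y')|$. Both $F_n$ and $F_{\omega_p}$ converge uniformly to $F_p$ in probability. Approximating the process by step functions, we may therefore replace $F_n$ by $F_{\omega_p}$ at the cost of $o_P(1)$. By Proposition \ref{p:runs}, the term then equals $(m^2-1)/(m\sqrt n)$ times the rank correlation of $\omega_p$, where $m=\#\omega_p$. Given $m$, the points of $\omega_p$ are i.i.d.\ with the product density $p$, and $m/n\to1$ in probability. By \eqref{eq:classical}, the first term converges in law to $G$.

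Consider the second term. By Proposition \ref{p:stab}(i), (C2) and \eqref{eq:ghat}, both $\|Q_{\hat g_n}\|_{TV}$ and $\|Q_{\hat p_n}\|_{TV}$ are $o_P(1)$. In view of \eqref{eq:Fn}, we may replace $F_n$ by $F_{\hat p_n}$ at the cost of $o_P(1)$. Next, apply Proposition \ref{p:stab}(ii) with $g=\hat p_n$ and $\tilde g=\hat g_n$. Since $\hat g_n-\hat p_n=n^{-1}\sum_t(e_t-1)\lambda_t$,
\[
\E[\chi^2|\cF_n]=\int\frac{\sum_t\lambda_t^2}{n\sum_t\lambda_t}\le\frac1n\int\max_t\lambda_t\le\frac Cn\max_t\|\lambda_t\|_*=o_P(n^{-1/2}),
\]
where the last step uses the uniform integrability in (C1). Moreover, uniformly in $y$,
\[
\E\Big[\Big(\int I_y(\hat g_n-\hat p_n)\Big)^2\Big|\cF_n\Big]\le\frac1{n^2}\sum_t\int I_y^2\lambda_t\le\frac4nQ_{\hat p_n}(y)=o_P(n^{-1}).
\]
Integrating against the $\cF_n$-measurable law $F_{\hat p_n}$, we find that the second term in \eqref{eq:split} is $\sqrt n\,\xi(\hat p_n)+o_P(1)$. This proves the theorem.\qed

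\subsection{Proof of Corollary \ref{c:iff}}
Condition (C1) follows from stationarity. The density $p=\E\lambda_1$ of $Z_1$ is a product and satisfies $\|p\|_*\le\E\|\lambda_1\|_*$. The ergodic theorem gives $\E|\hat p_n(z)-p(z)|\to0$ for each $z$. This quantity is at most $2p(z)$, so (C2) holds.

Put $\Xi_n=\sqrt n(\xi_n-\xi(\hat p_n))$. Sufficiency is immediate from Theorem \ref{t:general}. Conversely, if $\sqrt n\,\xi_n\law G$, then the nonnegative variables $\arctan(\sqrt n\,\xi_n)-\arctan\Xi_n$ have expectations tending to zero. As $\{\Xi_n\}$ is tight, $\sqrt n\,\xi(\hat p_n)\to0$ in probability.\qed

\subsection{Proof of Theorem \ref{t:reduction}}
We first record consequences of (I), writing $f=f_\varepsilon$. By the Marcinkiewicz--Zygmund inequality, $\|\sum_jw_j\varepsilon_j\|_q\le C_q(\sum_jw_j^2)^{1/2}$ for every $q<\infty$. The bound on $f'/f$ gives
\begin{equation}\label{eq:harnack}
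C^{-1}f(z)\le f(z+s)\le Cf(z)\qquad\text{for }|s|\le(1+|z|)^{-\nu}.
\end{equation}
It follows that $f(z)\le C(1+|z|)^\nu\Prob(|\varepsilon_0|\ge|z|-1)$. Thus $f,f',f'',f'''$ decay faster than any power. The same holds for the positive function $p_X(x)=\E f(x-U_t)$. So, for every $\tau>0$,
\begin{equation}\label{eq:decay}
\int p_X^\tau<\infty,\qquad1+|x|\le C_\tau\,p_X(x)^{-\tau},\qquad\int_{\{p_X\ge1/n\}}p_X^{-\tau}\le C_\tau n^{2\tau}.
\end{equation}
Since $f$ is bounded, H\"older's inequality gives, for $q\in\{1,2\}$, $0<\tau<\frac12$ and any random variable $\zeta$,
\begin{equation}\label{eq:holder}
\|f(x-U_t)\zeta\|_q\le C\,p_X(x)^{1/q-\tau}\|\zeta\|_{1/\tau}.
\end{equation}
Together with (I) and \eqref{eq:decay}, this shows that $|p_X'|\le C_\tau p_X^{1-\tau}$. In particular, $\kappa<\infty$.

Analogous statements hold for $Y$. By \eqref{eq:lambda}, $\|\lambda_t\|_*\le C(1+|U_t|)^7(1+|V_t|)^7$, which has moments of all orders. Hence Corollary \ref{c:iff} applies.

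\subsubsection{Auxiliary results}
Let $F_\eta$ be the distribution function of $\eta_0$. Define the centered stationary sequences
\begin{align*}
\alpha_t(x)&=f(x-U_t)-p_X(x)+p_X'(x)X_t,\\
\beta_t(y)&=F_\eta(y-V_t)-F_p(y)+p_Y(y)Y_t .
\end{align*}
The first lemma is a weighted form of the reduction principle of \citet{DehlingTaqqu} and \citet{HoHsing}. We prove it by martingale projections, as in \citet{Wu}. Fix $0<\delta<\min_i\min(2d_i,1-2d_i)$.

\begin{lemma}\label{l:cov}
For all $\tau\in(0,1)$, $k\ge0$ and $x,y\in\RR$,
\begin{align*}
|\Cov(\alpha_0(x),\alpha_k(x))|&\le C_\tau\,p_X(x)^{1-\tau}(1+k)^{2d_1-1-\delta},\\
|\Cov(\beta_0(y),\beta_k(y))|&\le C(1+k)^{2d_2-1-\delta}.
\end{align*}
\end{lemma}
\begin{proof}
Let $P_j=\E[\,\cdot\,|\cF_j]-\E[\,\cdot\,|\cF_{j-1}]$ and $d=d_1$. We claim that
\begin{equation}\label{eq:proj}
\|P_0\alpha_k(x)\|_2\le C_\tau\,p_X(x)^{(1-\tau)/2}(1+k)^{2d-3/2},\qquad k\ge0.
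\end{equation}
For $k=0$ this holds because $P_0\alpha_0(x)=p_X'(x)\varepsilon_0$.

Let $k\ge1$ and $z=x-U_k$. Obtain $z'$ from $z$ by replacing $\varepsilon_0$ with an independent copy $\varepsilon_0'$. Obtain $z''$ from $z$ by replacing all $\varepsilon_j$, $j\le0$, with further independent copies. Then $z,z',z''$ have the same law, and $z''$ is independent of $(\cF_0,\varepsilon_0')$. With $u=z'-z=a_k(\varepsilon_0-\varepsilon_0')$, we get
\[
P_0\alpha_k(x)=\E[R\,|\cF_0],\qquad R=f(z)-f(z')+uf'(z'').
\]
Put $w=|z-z''|+|z'-z''|$ and $\ell=(1+|z''|)^\nu$. If $w\ell\le1$, then Taylor's formula, (I) and \eqref{eq:harnack} give $|R|\le C|u|w\ell f(z'')$. In any case, $|R|\le f(z)+f(z')+C|u|\ell f(z'')$. Hence, for every $r\ge1$,
\[
|R|\le C\big(f(z)+f(z')+f(z'')\big)\big(|u|w\ell+(1+|u|\ell)(w\ell)^r\big).
\]
For every $q$, we have $\|u\|_q\le Ck^{d-1}$, $\|w\|_q\le Ck^{d-1/2}$ and $\|\ell\|_q\le C(1+|x|)^\nu$. Choose $r$ with $r(\frac12-d)\ge\frac32-2d$. The last factor above then has $L^q$-norm at most $C_q(1+|x|)^{\nu(r+1)}k^{2d-3/2}$. Now \eqref{eq:holder} and \eqref{eq:decay} give \eqref{eq:proj}.

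Since $2d-\frac32\le d-\frac\delta2-1$ and $0<d-\frac\delta2<\frac12$, the first assertion follows from
\[
|\Cov(\alpha_0(x),\alpha_k(x))|\le\sum_{j\ge0}\|P_0\alpha_j(x)\|_2\|P_0\alpha_{j+k}(x)\|_2 .
\]
For $\beta_k(y)$, repeat the argument with $F_\eta$ and $V_k$ in place of $f$ and $U_k$. In that case $|R|\le\|f_\eta'\|_\infty|u|w$, which gives the bound uniformly in $y$.
\end{proof}

The second lemma controls the denominator in $Q_{\hat p_n}$, which is $\hat p_X(x)=n^{-1}\sum_tf(x-U_t)$.

\begin{lemma}\label{l:denom}
There is $c_0\in(0,1)$ such that $\mathcal A_n=\{x:p_X(x)\ge1/n,\ \hat p_X(x)\ge c_0p_X(x)\}$ satisfies
\[
\int_{\RR\setminus\mathcal A_n}\hat p_X=O_P(n^{-2/3}).
\]
\end{lemma}
\begin{proof}
First, $\E\int_{\{p_X<1/n\}}\hat p_X\le n^{-3/4}\int p_X^{1/4}$.

Let $m=\lceil n^{1/4}\rceil$ and write $U_t=U_t'+U_t''$ with $U_t'=\sum_{j=1}^ma_j\varepsilon_{t-j}$. For $c=(\frac12-d_1)/8$, we have $\|U_t''\|_q\le C_qn^{-2c}$ for all $q$. So the event $E_n=\{\max_{t\le n}|U_t''|\le n^{-c}\}$ has probability $1-O(n^{-2})$. Put
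\[
\zeta_t=f(x-U_t')\,\one\{(1+|x-U_t'|)^\nu\le n^c\}.
\]
By \eqref{eq:harnack} and the rapid decay of $f$, on $E_n$ we have
\[
C^{-1}\zeta_t\le f(x-U_t)\le C\zeta_t+Cn^{-2},
\]
uniformly in $x$. Thus $\E\zeta_t\ge p_X(x)/C$ whenever $p_X(x)\ge1/n$ and $n$ is large.

The $\zeta_t$ are bounded, nonnegative and $m$-dependent, so their average has variance at most $Cm\E\zeta_1/n$. By Chebyshev's inequality, for small enough $c_0$ and all such $x$,
\[
\Prob\big(E_n,\ \hat p_X(x)<c_0p_X(x)\big)\le\frac{Cm}{np_X(x)} .
\]
It follows that
\[
\E\Big[\one_{E_n}\int_{\{p_X\ge1/n\}\setminus\mathcal A_n}\hat p_X\Big]\le Cn^{-3/4}\int_{\{p_X\ge1/n\}}dx\le Cn^{-3/4+1/12}\int p_X^{1/12}.\qedhere
\]
\end{proof}

\subsubsection{Reduction to the sample covariance}
Write $\hCov(S,S')=n^{-1}\sum_tS_tS_t'-\bar S_n\bar S_n'$. Let $S,S'$ be independent, centered and stationary sequences. Suppose that their autocovariances are bounded in modulus by $B(1+k)^{-s}$ and $B'(1+k)^{-s'}$, with $s,s'\in(0,1)$. By independence, the autocovariance of $S_tS_t'$ is the product of the two, and $\E(\bar S_n\bar S_n')^2=\E\bar S_n^2\,\E\bar S_n'^2$. Hence
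\begin{equation}\label{eq:scov}
\E\,\hCov(S,S')^2\le CBB'\big(n^{-s-s'}+n^{-1}\log n\big).
\end{equation}
Under (B), this applies to $X$ and $Y$ with $s=1-2d_1$ and $s'=1-2d_2$, and gives
\begin{equation}\label{eq:gamma}
\hat\gamma_n^2=O_P\big(n^{-D}+n^{-1}\log n\big).
\end{equation}

By \eqref{eq:lambda},
\[
\hat c(x,y):=\hat p_X(x)\big(\mu_{\hat p_n}(x,y)-F_{\hat p_n}(y)\big)=\hCov\big(f(x-U),F_\eta(y-V)\big).
\]
Since $|\hat c|\le\hat p_X$, Lemma \ref{l:denom} yields
\begin{equation}\label{eq:norm}
\xi(\hat p_n)=6\|\hat c\|_{(n)}^2+O_P(n^{-2/3}),\qquad\|h\|_{(n)}^2=\int\int_{\mathcal A_n}\frac{h(x,y)^2}{\hat p_X(x)}\,dx\,dF_{\hat p_n}(y).
\end{equation}
Bilinearity gives $\hat c(x,y)=p_X'(x)p_Y(y)\hat\gamma_n+r(x,y)$, where
\[
r(x,y)=\hCov(\alpha(x),\beta(y))-p_X'(x)\hCov(X,\beta(y))-p_Y(y)\hCov(\alpha(x),Y).
\]
By Lemma \ref{l:cov} and \eqref{eq:scov},
\[
\E r(x,y)^2\le C_\tau\,p_X(x)^{1-\tau}\big(n^{-D-\delta}+n^{-1}\log n\big).
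\]
The density of $F_{\hat p_n}$ is at most $C\|\hat p_n\|_*(1+|y|)^{-6}$, and $\|\hat p_n\|_*=O_P(1)$. Using $\hat p_X\ge c_0p_X$ on $\mathcal A_n$ and \eqref{eq:decay} with a small $\tau$, we obtain
\[
\|r\|_{(n)}^2=O_P\big(n^{2\tau}(n^{-D-\delta}+n^{-1}\log n)\big)=o_P\big(n^{-D}+n^{-1/2}\big).
\]

For each $x$, the ergodic theorem shows that $\one_{\mathcal A_n}(x)/\hat p_X(x)\to1/p_X(x)$ in probability. This ratio is at most $1/(c_0p_X(x))$. Also, $\int p_Y^2\,dF_{\hat p_n}\to\int p_Y^3$ in probability by (C2). Dominated convergence gives $6\|p_X'\otimes p_Y\|_{(n)}^2\to\kappa$ in probability. The theorem follows from \eqref{eq:gamma}, \eqref{eq:norm} and the triangle inequality.\qed

\subsection{Proof of Theorem \ref{t:main}}
In case (i) we have $D>\frac12$, and the claim follows from Theorem \ref{t:reduction}, \eqref{eq:gamma} and Corollary \ref{c:iff}.

In cases (ii) and (iii) we have $D\le\frac12$. With $\Xi_n=\sqrt n(\xi_n-\xi(\hat p_n))$, Theorem \ref{t:reduction} gives
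\[
n^D\xi_n=n^{D-1/2}\,\Xi_n+\kappa\big(n^{D/2}\hat\gamma_n\big)^2+o_P(1).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:joint}
\big(\Xi_n,\ n^{D/2}\hat\gamma_n\big)\law(G,\ c_1c_2\cR).
\end{equation}
We follow the scheme that \citet{BaiTaqqu} and \citet[Section 5.3.2]{Duker} use for joint central and non-central limits. The Gaussian part is first shown to converge jointly with weighted sums of the innovations. The quadratic form is then approximated by products of such sums. For a compactly supported step function $\phi$, put
\[
W_{1,n}(\phi)=n^{-1/2}\sum_i\phi(i/n)\varepsilon_i,\qquad W_{2,n}(\phi)=n^{-1/2}\sum_i\phi(i/n)\eta_i,
\]
and $W_j(\phi)=\int\phi\,dW_j$.

\subsubsection{Asymptotic independence}
\begin{lemma}\label{l:indep}
The variable $\Xi_n$ and any finite family of variables $W_{j,n}(\phi)$ converge jointly in law to $G$ and the corresponding $W_j(\phi)$, where $G$ is independent of $(W_1,W_2)$.
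\end{lemma}
\begin{proof}
We apply Theorem \ref{t:general} under contiguous laws, reversing the argument of Le Cam's third lemma. By the Cram\'er--Wold device, it suffices to treat the pair $(\Xi_n,W_{1,n}(\phi_1)+W_{2,n}(\phi_2))$.

Let $\psi_1,\psi_2$ be smooth and bounded, with bounded derivatives and $\E\psi_1(\varepsilon_0)=\E\psi_2(\eta_0)=0$. The sum
\[
S_n=n^{-1/2}\sum_i\big(\phi_1(i/n)\psi_1(\varepsilon_i)+\phi_2(i/n)\psi_2(\eta_i)\big)
\]
is asymptotically $\mathcal N(0,\sigma^2)$ for some $\sigma^2\ge0$. For $u\in\RR$, let
\[
L_n=\prod_i\big(1+un^{-1/2}\phi_1(i/n)\psi_1(\varepsilon_i)\big)\big(1+un^{-1/2}\phi_2(i/n)\psi_2(\eta_i)\big).
\]
For large $n$, we have $L_n>0$, $\E L_n=1$, $\E L_n^2\le C$ and $\log L_n=uS_n-u^2\sigma^2/2+o_P(1)$.

Under $d\tilde\Prob_n=L_n\,d\Prob$, the innovations are still independent. The conditional density of $(X_t,Y_t)$ becomes
\[
\tilde\lambda_t(x,y)=\lambda_t(x,y)\big(1+un^{-1/2}\phi_1(t/n)\psi_1(x-U_t)\big)\big(1+un^{-1/2}\phi_2(t/n)\psi_2(y-V_t)\big).
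\]
Thus $\|\tilde\lambda_t\|_*\le C\|\lambda_t\|_*$, and $\tilde p_n=n^{-1}\sum_t\tilde\lambda_t$ satisfies $|\tilde p_n-\hat p_n|\le Cn^{-1/2}\hat p_n$. By the Cauchy--Schwarz inequality, all moments of $\|\lambda_t\|_*$ stay bounded under $\tilde\Prob_n$, and convergence in probability carries over from $\Prob$ to $\tilde\Prob_n$. So (C1) and (C2) hold under $\tilde\Prob_n$.

Proposition \ref{p:stab}, with $\chi\le Cn^{-1/2}$, gives
\[
|\xi(\tilde p_n)-\xi(\hat p_n)|\le Cn^{-1/2}\big(\|Q_{\hat p_n}\|_{TV}^{1/2}+\|Q_{\hat p_n}\|_{TV}\big)+Cn^{-1}=o_P(n^{-1/2}).
\]
By Theorem \ref{t:general}, $\Xi_n\law G$ under $\tilde\Prob_n$. That is, $\E L_ne^{is\Xi_n}\to e^{-s^2/5}$ for $s\in\RR$.

Since $\{L_n\}$ is uniformly integrable, every subsequential limit $(\Xi,S)$ of $(\Xi_n,S_n)$ under $\Prob$ satisfies
\[
\E e^{is\Xi+uS}=e^{-s^2/5+u^2\sigma^2/2},\qquad s,u\in\RR .
\]
Both sides are entire in $u$, so $\Xi$ and $S$ are independent. Finally, let $\psi_1(\varepsilon_0)\to\varepsilon_0$ and $\psi_2(\eta_0)\to\eta_0$ in $L^2$. Then $S_n$ approximates $W_{1,n}(\phi_1)+W_{2,n}(\phi_2)$ in $L^2$, uniformly in $n$.
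\end{proof}

\subsubsection{Convergence of the sample covariance}
The step function approximation below is that of \citet[Proposition 14.3.2]{GKS}, in the multivariate form given by \citet{Duker}. Set $a_j=b_j=0$ for $j<0$, and
\[
a^{(n)}(s,u)=n^{1-d_1}a_{\lceil ns\rceil-\lceil nu\rceil},\qquad b^{(n)}(s,v)=n^{1-d_2}b_{\lceil ns\rceil-\lceil nv\rceil}.
\]
Then $n^{D/2}\hat\gamma_n=n^{-1}\sum_{i,j}k_n(i/n,j/n)\varepsilon_i\eta_j$, where
\[
k_n(u,v)=\int_0^1a^{(n)}(s,u)b^{(n)}(s,v)ds-\int_0^1a^{(n)}(s,u)ds\int_0^1b^{(n)}(s,v)ds .
\]
By (L), $|a^{(n)}(s,u)|\le C|s-u|^{d_1-1}$, and $a^{(n)}(s,u)\to c_1(s-u)_+^{d_1-1}$ for $s\ne u$. The analogous statements hold for $b^{(n)}$. In view of \eqref{eq:dom}, dominated convergence gives $k_n\to c_1c_2k$ almost everywhere and in $L^2(\RR^2)$.

Let $k'=\sum_l\phi_l\otimes\phi_l'$ be a finite sum of products of compactly supported step functions. The variables $\varepsilon_i\eta_j$ are orthonormal, so
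\[
\Big\|n^{D/2}\hat\gamma_n-\sum_lW_{1,n}(\phi_l)W_{2,n}(\phi_l')\Big\|_2\to\|c_1c_2k-k'\|_{L^2(\RR^2)}.
\]
The right-hand side equals $\|c_1c_2\cR-\sum_lW_1(\phi_l)W_2(\phi_l')\|_2$ and can be made arbitrarily small. Lemma \ref{l:indep} and the continuous mapping theorem now give \eqref{eq:joint}.\qed

\subsection{Proof of Proposition \ref{p:one}}
Take $\cF_t=\sigma(\varepsilon_s,Y_s:s\le t)$, so that $\lambda_t(x,y)=f_\varepsilon(x-U_t)\lambda_t^Y(y)$. The product of an i.i.d.\ sequence and an independent ergodic sequence is ergodic. Hence Corollary \ref{c:iff} applies.

Lemma \ref{l:denom} and the first bound in Lemma \ref{l:cov} involve only $X$. Thus \eqref{eq:norm} remains valid, with
\[
\hat c(x,y)=\frac1n\sum_{t=1}^n\big(\alpha_t(x)-p_X'(x)X_t\big)w_t(y),\qquad w_t(y)=\int_{-\infty}^y\lambda_t^Y(v)dv-F_{\hat p_n}(y).
\]
The weights $w_t(y)\in[-1,1]$ and the law $F_{\hat p_n}$ are functions of $\{Y_t\}$. Conditionally on this process, the second moment of $\hat c(x,y)$ is at most $C_\tau p_X(x)^{1-\tau}n^{2d_1-1}$, by Lemma \ref{l:cov} and (B). Together with \eqref{eq:decay}, this gives
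\[
\xi(\hat p_n)=O_P\big(n^{2d_1-1+2\tau}+n^{-2/3}\big).
\]
Since $d_1<\frac14$, this is $o_P(n^{-1/2})$ for small $\tau$.\qed

\setcounter{section}{1}\refstepcounter{section}\label{section:dummy}% refers to Section 2

\end{document}
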